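# Moments and Reconstruction of Semialgebraic Functions

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A piecewise algebraic function on an interval is determined by finitely many of its moments. The difference of two such functions changes sign a bounded number of times, and it cannot be orthogonal to a polynomial with the same sign changes. This is a theorem of Sarig and Yomdin [SY, Theorem 2.2]. Batenkov [Ba] gave a reconstruction method for piecewise solutions of linear ordinary differential equations. Batenkov and Binyamini [BB] bounded the number of initial moments of such a solution that can vanish.

In several variables, the corresponding functions are the semialgebraic ones, and the moments of order $k$ are the integrals $\int_{\mathbf R^n}x^\gamma f(x)\,dx$ with $|\gamma|=k$. Sarig and Yomdin proposed the exact reconstruction of these functions, already in two variables, as one of the main goals of their program [SY, §§2.6, 3]. The sign argument is no longer available. A polynomial that changes sign across one arc of an irreducible curve does so across all of its arcs, whereas a semialgebraic function need not.

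The problem has been solved for several special classes, among them convex polytopes [GLPR], quadrature domains [GHMP], and polynomial densities on algebraic varieties [Wa]. Lasserre and Putinar [LP] recover an algebraic boundary of degree $d$ from the moments of the domain up to order $3d$. Bréhard, Joldes and Lasserre [BJL] extended their method to holonomic densities, with an a priori bound on the number of moments when the density is the exponential of a polynomial. We know of no earlier bound for general semialgebraic functions when $n\ge2$.

In this paper we solve the problem in every dimension. Consider the integrable functions on $\mathbf R^n$ with bounded support whose graphs are described by sign conditions on polynomials with degrees adding up to at most $d$. We prove that **two such functions agree almost everywhere if their moments agree up to order**
$$(48n+80)\,d^3 .$$
No assumption is made on the singularities of the graph or of the discontinuity set. We also reconstruct the function, by linear algebra and quadratures, from its moments up to an order polynomial in $n$ and $d$. The linear growth in $n$ of the displayed bound is necessary. We do not determine the best exponent of $d$; it lies between $1+1/n$ and $3$.

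In section 2, we bound the order of the first nonzero moment of a piecewise solution of a Pfaffian system. We regard integration against the solution as a functional on the cohomology of a logarithmic de Rham complex, and we represent cohomology classes by polynomial forms of small degree. The tools are Deligne's extension [De] and the Du Bois complex [DB]. For constant coefficients and without boundary conditions, bounds for such representatives go back to Deligne and Dimca [DD]; see also [Sc].

In section 3, we pass to algebraic functions by estimating a Wronskian, and we give lower bounds. In section 4, we show that the differential equations satisfied by the function can be read off from a known number of moments. This leads to the reconstruction algorithm.

We identify functions that agree almost everywhere. We write $\langle x\rangle=1+|x|$, and $C$ denotes constants independent of $x$. The formal adjoint of a differential operator $L$ is $L^*$. Thus the moments of the distribution $Lf$ are $\int f\,L^*(x^\gamma)\,dx$.

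## 2 Moments of Pfaffian systems by logarithmic complexes

In one variable, a bound on the number of vanishing moments must involve the exponents of the equation as well as its degree. The Legendre polynomials show this [BB]. We measure both by a single growth condition.

Let $0\neq h\in\mathbf R[x]$ and $U=\{x\in\mathbf C^n\mid h(x)\ne0\}$. Consider an integrable system
$$dF=\Omega F,\tag{1}$$
where $\Omega$ is an $r\times r$ matrix of holomorphic 1-forms on $U$. Let $\delta$ be a positive integer. We say that (1) has *size at most $\delta$* if $\deg h\le\delta$ and there are $A,B\in\mathbf R[x]$, of degree at most $\delta$ and without zeros in $U$, such that
$$|A|\,\|\Phi\|+|B|\,\|\Phi^{-1}\|\le C\langle x\rangle^\delta\tag{2}$$
for every fundamental matrix $\Phi$ on every simply connected semialgebraic subset of $U$. The constant may depend on $\Phi$ and on the subset.

A *piecewise solution* is a vector function on $U\cap\mathbf R^n$ that is locally the restriction of a solution of (1). Its values on different connected components are unrelated.

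**Theorem 2.1** *Suppose that (1) has size at most $\delta$, and let $F\ne0$ be a piecewise solution with bounded support. Let $M\in\mathbf R[x]$ be a multiple of $h^2$ without zeros in $U$. Then there is a row vector $q\in\mathbf C[x]^r$ such that $MqF$ is integrable and*
$$\deg q\le(3n+2)\delta,\qquad\int_{\mathbf R^n}MqF\,dx\neq0 .$$

We prepare four lemmas. Put $\Sigma=\mathbf P^n\setminus U$. By Hironaka's theorem, there is a morphism $\pi:X\to\mathbf P^n$ from a smooth projective variety which is an isomorphism over $U$ and for which $E=\pi^{-1}(\Sigma)$ is a simple normal crossing divisor. We give $E$ the reduced structure and work with analytic sheaves. Let $H$ be the pull-back of the hyperplane at infinity, and put
$$D_A=\operatorname{div}A+\delta H,\qquad D_B=\operatorname{div}B+\delta H,\qquad D_h=\operatorname{div}h+(\delta+1)H,$$
$$G=D_A+D_B+D_h .$$
These are pull-backs of effective divisors supported in $\Sigma$, and $D_h\ge E$.

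On row vectors $p\in\mathcal O_U^r$ we use the connection $\nabla p=dp+p\Omega$. It satisfies $d(pF)=(\nabla p)F$ for every solution $F$. Let us recall its Deligne extension $\mathcal L$ to $X$ [De, II.5].

Take algebraic local coordinates $z_1,\dots,z_n$ with $E=\{z_1\cdots z_l=0\}$. Continuation around $z_i=0$ multiplies $\Phi$ on the right by $\exp(2\pi\sqrt{-1}R_i)$. We choose the $R_i$ to commute and to have eigenvalues with real parts in $[0,1)$. Put $z^R=\prod z_i^{R_i}$. The rows of the single-valued matrix
$$\mathbf e=z^R\Phi^{-1}$$
form a local basis of $\mathcal L$, and $\nabla\mathbf e=\sum_i R_i\,\mathbf e\,dz_i/z_i$.

By a *sector* we mean a product of small plane sectors in $z_1,\dots,z_l$ and small discs in the other coordinates. There is a $\theta<1$ such that on each sector
$$\|z^{R}\|+\|z^{-R}\|\le C|z_1\cdots z_l|^{-\theta}.\tag{3}$$

**Lemma 2.2** *We have $\mathcal O_X(-D_A)^r\subset\mathcal L\subset\mathcal O_X(D_B)^r$.*

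**Proof:** Local equations $a$ and $b$ of $D_A$ and $D_B$ have absolute values comparable to $|A|/\langle x\rangle^\delta$ and $|B|/\langle x\rangle^\delta$. By (2) and (3), the single-valued matrices $a\mathbf e^{-1}$ and $b\mathbf e$ are $O(|z_1\cdots z_l|^{-\theta})$. Since $\theta<1$, they extend holomorphically across $E$. ∎

For a divisor $D$ supported in $E$, let $K(D)$ be the complex with differential $\nabla$ and terms
$$K^p(D)=\Omega_X^p(\log E)\otimes\mathcal L(D),\qquad 0\le p\le n .$$
We write $\mathbf H(D)$ for its $n$-th hypercohomology on $X$. The next lemma is standard (cf. [EV, §2]).

**Lemma 2.3** *If $D\le D'$ have negative coefficients along the same components of $E$, then $\mathbf H(D)\to\mathbf H(D')$ is an isomorphism.*

**Proof:** We can pass from $D$ to $D'$ by adding one component at a time, never changing a coefficient from $-1$ to $0$. So assume that $D'=D+E_i$ and that the coefficient $m$ of $E_i$ in $D'$ is nonzero.

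Locally, let $E_i=\{z_i=0\}$ and let $\iota$ be contraction with $z_i\,\partial/\partial z_i$. It preserves both complexes. In the basis given by $\mathbf e$ and the logarithmic forms, the operator $\iota\nabla+\nabla\iota$ acts on $K(D')/K(D)$ as $R_i-m$. This is invertible, since $R_i$ has no nonzero integer eigenvalue. Hence the quotient complex is acyclic. ∎

The following lemma supplies the degree bound. Its conclusion involves no numerical data of the resolution.

**Lemma 2.4** *Let $D$ be the pull-back of a divisor of non-negative degree supported in $\Sigma$. Then every element of the image of $\mathbf H(D)\to\mathbf H(D+nG)$ is the class of a global section of $K^n(D+nG)$.*

**Proof:** We first show that
$$H^i(X,K^p(D))\longrightarrow H^i(X,K^p(D+G))\quad\text{is zero for all }i>0.\tag{4}$$
Put $D'=D+D_B+D_h$, so that $\mathcal O_X(D')\simeq\pi^*\mathcal O(k)$ with $k>0$. By Lemma 2.2 and $D_h\ge E$, we have
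$$K^p(D)\subset\Omega^p_X(\log E)(D'-E)^r\subset\Omega^p_X(D')^r\subset K^p(D+G).$$
It suffices to show that the middle inclusion induces zero on $H^i$.

We use the following facts on the Du Bois complexes $\underline\Omega^p$ ([DB]; see also [PS, §7.3]). They are functorial and equal $\Omega^p$ on a smooth variety. For the normal crossing divisor $E$, we have $\underline\Omega^p_E=\Omega^p_X/\Omega_X^p(\log E)(-E)$. Since $\pi$ is proper and is an isomorphism outside $\Sigma$, the pull-back maps give a distinguished triangle
$$\Omega^p_{\mathbf P^n}\longrightarrow R\pi_*\Omega^p_X\oplus\underline\Omega^p_\Sigma\longrightarrow R\pi_*\underline\Omega^p_E\xrightarrow{+1}.$$
Tensor it with $\mathcal O(k)$. By Bott's formula [Bo], $H^i(\mathbf P^n,\Omega^p(k))=0$ for $i,k>0$. Therefore
$$H^i(X,\Omega^p_X(D'))\longrightarrow H^i(E,\underline\Omega^p_E(D'))$$
is injective. Its kernel is the image of $H^i(X,\Omega^p_X(\log E)(D'-E))$, which proves (4). The same argument applies to $D+jG$ for every $j\ge0$.

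Now put $K_j=K(D+jG)$, and let $K_j^{\ge p}$ be the subcomplex of terms of degree at least $p$. For $p<n$, take a class in $\mathbb H^n(X,K_p^{\ge p})$ and send it to the middle term of the exact sequence
$$\mathbb H^n(X,K_{p+1}^{\ge p+1})\longrightarrow\mathbb H^n(X,K_{p+1}^{\ge p})\longrightarrow H^{n-p}(X,K^p_{p+1}).$$
By (4) it maps to zero on the right, so it lifts to the left. Starting from $\mathbb H^n(X,K_0^{\ge0})=\mathbf H(D)$, we arrive after $n$ steps in $\mathbb H^n(X,K_n^{\ge n})=H^0(X,K^n_n)$. ∎

Let us call $D$ *admissible* if its coefficient is at most $-3$ along every component of $E$ that meets $\pi^{-1}(\mathbf C^n)$.

**Lemma 2.5** *Let $F$ be a piecewise solution with bounded support. For admissible $D$ there are linear maps $\Lambda:\mathbf H(D)\to\mathbf C$, compatible with inclusions, such that*
$$\Lambda[p\,dx]=\int_{\mathbf R^n}pF\,dx$$
*for every global section $p\,dx$ of $K^n(D)$. The integral converges absolutely.*

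**Proof:** Let $\Gamma$ be the union of the components of $U\cap\mathbf R^n$ on which $F$ is not identically zero. Its closure in $X$ is compact and lies in $\pi^{-1}(\mathbf C^n)$. Being semialgebraic, $\Gamma$ has finite volume for a Hermitian metric on $X$. Let $\rho$ be the norm, for a smooth metric, of the section of $\mathcal O_X(E)$ defining $E$.

By the Dolbeault lemma, $\mathbf H(D)$ is computed by the global sections of the total complex of $K^p(D)\otimes\mathcal C^{0,q}$, where $\mathcal C^{0,q}$ is the sheaf of smooth $(0,q)$-forms. Near a point of $\overline\Gamma$, admissibility lets us write any such section as
$$\omega=(z_1\cdots z_l)^2\,\sigma\,\mathbf e$$
with a row $\sigma$ of smooth forms. The intersection of $\Gamma$ with a sector has finitely many components, and on each of them $\mathbf eF=z^Rc$ with a constant vector $c$. Hence $\|\omega F\|\le C\rho^{2-\theta}$ on $\Gamma$, and $\int_\Gamma\omega F$ converges absolutely.

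It remains to show that $\int_\Gamma d(\eta F)=0$ for every section $\eta$ of total degree $n-1$. Fix a smooth function $\chi$ on $\mathbf R$ equal to $0$ near $0$ and to $1$ outside $[-1,1]$. The form $\chi(\rho/\varepsilon)\,\eta F$ has compact support in $\Gamma$, so its differential has integral zero. Moreover, $d\chi(\rho/\varepsilon)\wedge\eta F$ is uniformly $O(\varepsilon^{1-\theta})$. Letting $\varepsilon\to0$ gives the claim. ∎

**Proof of Theorem 2.1:** Put
$$u=MBh\,(ABh)^n,\qquad D_0=-\operatorname{div}u .$$
Both $D_0$ and
$$D_0+nG=-\operatorname{div}(MBh)+n(3\delta+1)H$$
are admissible. We claim that $\Lambda\neq0$ on $\mathbf H(D_0)$.

The function $uF$ is nonzero, and it is bounded by (2). By the Weierstrass approximation theorem, there is a polynomial row $q_0$ with $\int uq_0F\,dx\ne0$. Let $\nu$ be the image of the measure $uq_0F\,dx$ under $u:\mathbf R^n\to\mathbf R$. It is a nonzero measure with compact support and with no mass at $0$. Hence $t^j\nu\ne0$ for every $j$, so infinitely many moments of $\nu$ are nonzero. In other words,
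$$\int u^kq_0F\,dx\neq0\quad\text{for infinitely many }k.\tag{5}$$

By Lemma 2.2, there is an integer $c\ge0$ such that $q_0\,dx$ is a section of $K^n(cD_h)$. Then $u^kq_0\,dx$ is a section of $K^n(D')$, where $D'=-k\operatorname{div}u+cD_h$. Take $k$ as in (5) and large. Then $D'$ is admissible, and its coefficients are negative exactly along the components on which $u$ vanishes. The same holds for $D_0$ and for $D''=\min(D_0,D')$. Lemma 2.3 gives isomorphisms
$$\mathbf H(D')\xleftarrow{\ \sim\ }\mathbf H(D'')\xrightarrow{\ \sim\ }\mathbf H(D_0)$$
compatible with $\Lambda$. By (5), $\Lambda$ is nonzero on the first space, and the claim follows.

The divisor $D_0$ is the pull-back of a divisor of degree $0$. By Lemma 2.4, there is a global section $p\,dx$ of $K^n(D_0+nG)$ with $\int pF\,dx\ne0$.

We now estimate $p$ on $\mathbf P^n$. The map $\pi$ is an isomorphism outside a subset of codimension two in $\mathbf P^n$, and $dx$ has a pole of order $n+1$ at infinity. By Lemma 2.2, every nonzero entry $p_j$ is a rational function satisfying, on $\mathbf P^n$,
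$$\operatorname{div}p_j-(n+1)H+D_h+D_B+D_0+nG\ \ge\ 0 .$$
The left side equals $\operatorname{div}(p_j/M)+(3n+2)\delta H$. Thus $q=p/M$ is a polynomial row of degree at most $(3n+2)\delta$. ∎

## 3 Moments of semialgebraic functions by Wronskians

Let $P\in\mathbf R[x,y]$ be square-free, of total degree at most $d$ and of degree $m\ge1$ in $y$. Let $a(x)$ be its leading coefficient in $y$, and let $y_1(x),\dots,y_m(x)$ be its roots. Put
$$\Delta=a^{d-m+1}\operatorname{Res}_y(P,P_y)=a^d\prod_{i=1}^mP_y(x,y_i).$$
This is a nonzero real polynomial, and the roots are locally holomorphic and distinct where $\Delta\ne0$. The components of $\mathbf R^n\setminus\{\Delta=0\}$ are called the *cells* of $P$.

Let $\mathcal A(P)$ be the space of integrable functions with bounded support that are, locally on each cell, linear combinations of $y_1,\dots,y_m$ with constant coefficients. If $P$ divides a square-free polynomial $P'$, then $\mathcal A(P)\subset\mathcal A(P')$. We say that a real function $f$ is *semialgebraic of degree at most $d$* if, for some such $P$, it belongs to $\mathcal A(P)$ and satisfies $P(x,f(x))=0$ on the cells.

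This includes the functions of the introduction. Indeed, suppose that the graph of $f$ is described by sign conditions on $P_1,\dots,P_s$, and let $P$ be the square-free part of their product. The graph has empty interior, so it lies in $\{P=0\}$. Over a cell, each $P_j$ has constant sign along each real root of $P$. Hence $f$ coincides with one of these roots on the cell.

**Lemma 3.1** *Put $\rho_i=\max(\langle x\rangle,|y_i|)$ and $\tau_i=\rho_i^{\,d}/|P_y(x,y_i)|$. On $\mathbf C^n\setminus\{\Delta=0\}$ we have*
$$1\le C\tau_i,\qquad|\partial^\beta y_i|\le C\tau_i^{\,2|\beta|+1},\qquad|\Delta|\prod_{i=1}^m\tau_i\le C\langle x\rangle^{d^2}.$$
*In particular, $\deg\Delta\le d^2$.*

**Proof:** Since $|P_y(x,y_i)|\le C\rho_i^{d-1}$, we have $\rho_i\le C\tau_i$. This gives the first inequality, and the second for $\beta=0$. For $\beta\ne0$, implicit differentiation and induction give
$$\partial^\beta y_i=\frac{S_\beta(x,y_i)}{P_y(x,y_i)^{2|\beta|-1}},\qquad\deg S_\beta\le(2|\beta|-1)(d-1),\tag{6}$$
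with $S_\beta\in\mathbf R[x,y]$. The second inequality follows.

The polynomial $T\mapsto P(x,\langle x\rangle T)$ has coefficients $O(\langle x\rangle^d)$, and its Mahler measure is $|a|\prod\rho_i$. Hence $|a|\prod\rho_i\le C\langle x\rangle^d$. The third inequality is the $d$-th power of this one. ∎

We allow a differential operator in the next theorem, for use in section 4.

**Theorem 3.2** *Let $f\in\mathcal A(P)$. Let $L$ be a differential operator of order at most $k$ whose coefficients are real polynomials of degree at most $e$, and put*
$$\delta=2(d+k)d^2+de .$$
*If the moments of the distribution $Lf$ vanish up to order $(3n+5)\delta$, then $Lf=0$ on every cell.*

**Proof:** Suppose that $Lf$ is not identically zero on some cell. Number the roots near a base point so that $Ly_1,\dots,Ly_r$ is a basis of the span of all the $Ly_i$. Then $1\le r\le d$. By the theorem on generalized Wronskians [BD], linear independence implies that there are multi-indices $\alpha_j$ with $|\alpha_j|\le j-1$ such that
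$$\Phi=(\partial^{\alpha_j}Ly_i)_{1\le j,i\le r}$$
has nonzero determinant. Analytic continuation permutes the roots, so it multiplies $\Phi$ on the right by constant matrices from a finite group.

Put $\kappa=2(d+k)-1$ and $v=\kappa d^2+de$, so that $\delta=v+d^2$. By Lemma 3.1, the entries in the column belonging to $y_i$ are $O(\langle x\rangle^e\tau_i^\kappa)$. Distinct columns belong to distinct roots. Therefore every minor $\mu$ of every branch of $\Phi$, including the empty minor $1$, satisfies
$$|\Delta^\kappa\mu|\le C\langle x\rangle^{v}.\tag{7}$$

Let $V=\Delta^\kappa\det\Phi$. Some power $V^\ell$ is single-valued. By (7) and the theorems of Riemann and Liouville, it is a polynomial of degree at most $\ell v$. Thus
$$V=c\prod\varphi_i^{\lambda_i},\qquad\sum\lambda_i\deg\varphi_i\le v,$$
with distinct irreducible polynomials $\varphi_i\in\mathbf C[x]$ and positive rational numbers $\lambda_i$. Since $V$ is locally holomorphic where $\Delta\ne0$, the exponent $\lambda_i$ is an integer unless $\varphi_i$ divides $\Delta$.

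Put
$$A=\Delta^\kappa,\qquad B=\prod\varphi_i^{\lceil\lambda_i\rceil},$$
and let $h$ be the square-free part of $\Delta B$. As $P$ and $L$ are real, the span of the $Ly_i$ is stable under conjugation, and so is the divisor of $V$. We may therefore take $B$ and $h$ real. The degrees of $A$, $B$ and $h$ are at most $\delta$, and $|B/V|\le C\langle x\rangle^{d^2}$. From (7) and
$$B\Phi^{-1}=(B/V)\,\Delta^\kappa\operatorname{adj}\Phi$$
we obtain (2). So the system with $\Omega=d\Phi\cdot\Phi^{-1}$ has size at most $\delta$ on $\{h\neq0\}$.

The vector $F=(\partial^{\alpha_j}Lf)_j$, with derivatives taken on the cells, is a piecewise solution with bounded support. It is nonzero because $\alpha_1=0$. Apply Theorem 2.1 with $M=h^2\Delta^{d+k}$, which has degree at most $3\delta$. We get a row $q$ of degree at most $(3n+2)\delta$ with $\int MqF\,dx\ne0$.

Let $\chi$ be as in Lemma 2.5, and put $\chi_\varepsilon=\chi(\Delta/\varepsilon)$. Since $f$ is smooth near the support of $\chi_\varepsilon$, we have
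$$\int\chi_\varepsilon MqF\,dx=\int f\cdot L^*\Big(\sum_j(-\partial)^{\alpha_j}(\chi_\varepsilon Mq_j)\Big)dx.\tag{8}$$
The derivatives of $\chi_\varepsilon\Delta^{d+k}$ of order at most $d+k$ are bounded on bounded sets, uniformly in $\varepsilon\le1$. By dominated convergence, we may replace $\chi_\varepsilon$ by $1$ in (8). Hence $Lf$ does not annihilate the polynomial $\sum_j(-\partial)^{\alpha_j}(Mq_j)$, whose degree is at most $(3n+5)\delta$. This is a contradiction. ∎

**Corollary 3.3**

1. *Every nonzero $f\in\mathcal A(P)$ has a nonzero moment of order at most $(6n+10)d^3$.*
2. *Two semialgebraic functions of degree at most $d$ with the same moments up to order $(48n+80)d^3$ are equal.*

**Proof:** For the first assertion, take $L=1$. For the second, let the two functions belong to $\mathcal A(P_1)$ and $\mathcal A(P_2)$. Their difference belongs to $\mathcal A(P)$, where $P$ is the least common multiple of $P_1$ and $P_2$, and $\deg P\le2d$. ∎

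The next two examples give lower bounds.

**Example 3.4** Let $m$ divide $n$, and split the variables into blocks of size $m$. The signed permutations within the blocks form a reflection group. The product $J$ of the equations of its reflecting hyperplanes has degree $nm$. Put
$$g=\sum_{i=1}^n\prod_{j=1}^m(x_i^2-j^2)^2-\varepsilon .$$
For small $\varepsilon>0$, the set $\{g<0\}$ is a disjoint union of small neighborhoods of the points $b\in\{\pm1,\dots,\pm m\}^n$. Let $f$ equal $\operatorname{sgn}J(b)$ on the neighborhood of $b$, and $0$ elsewhere. Taking for $P$ the square-free part of $g\cdot(y^3-y)$, we see that $f$ is a nonzero semialgebraic function of degree at most $d=4m+3$.

The function $f$ is anti-invariant under the group, and every anti-invariant polynomial is divisible by $J$. Hence all moments of $f$ of order less than $n(d-3)/4$ vanish. Taking $h=g$ and $\Omega=0$, we also see that the order $n\delta$ in Theorem 2.1 cannot be improved.

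**Example 3.5** Let $d\ge4$. Let $Q(x,y)$ be a real polynomial of degree at most $d-3$ that is close to $y-1$ and in which $y$ has coefficient $1$. Let $f_Q$ be the root of $Q$ near $1$ on the unit ball, extended by zero. It has degree at most $d$, and its moments depend continuously on $Q$.

On an open set of irreducible polynomials $Q$, the map $Q\mapsto f_Q$ is injective. If the moments up to order $N$ separate these functions, then invariance of domain gives
$$\binom{N+n}{n}\ge\binom{d+n-2}{n+1}-1 .$$
For fixed $n$, the order $N$ must therefore grow at least like $d^{1+1/n}$.

## 4 Reconstruction by linear algebra

In this section, $f\in\mathcal A(P)$ is a nonzero semialgebraic function of degree at most $d$, and $P$ is unknown. As in [Ba] and [BJL], we look for operators $L$ such that the first moments of $Lf$ vanish. These conditions are linear in the coefficients of $L$. We must show that a known number of them excludes all false solutions.

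Let $\mathcal D$ be the space of operators of order at most $d$ whose coefficients are real polynomials of degree at most $3d^4$. Let $\mathcal D_i\subset\mathcal D$ consist of the operators that involve no derivation other than $\partial_i$.

### 4.1 Annihilating operators

Let $P'$ be the product of those irreducible factors of $P$ in $\mathbf R[x,y]$ that vanish on the graph of $f$ over some cell. Let $\mathcal W$ be the local system spanned by the roots of $P'$.

**Proposition 4.1** *The operators in $\mathcal D$ that annihilate the distribution $f$ include a nonzero element of each $\mathcal D_i$. Near a generic point, their common holomorphic solutions belong to $\mathcal W$.*

**Proof:** Let $y$ be a root of $P'$, and let $|\beta|\le d$. By (6), applied to $P'$, the function $(P'_y)^{2d-1}\partial^\beta y$ is a polynomial in $x$ and $y$ of degree at most $2d^2$. Multiply it by the $2d^2$-th power of the leading coefficient of $P'$, and let $T_\beta$ be the remainder modulo $P'$ with respect to $y$. Each division step raises the total degree by at most $d-1$, so $\deg T_\beta\le2d^3$.

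An operator $L=\sum c_\beta(x)\partial^\beta$ annihilates $\mathcal W$ if and only if $\sum c_\beta T_\beta=0$. This is a system of at most $d$ linear equations over $\mathbf R(x)$. By Cramer's rule, its solution space has a basis of polynomial vectors of degree at most $2d^4$. For the same reason, there is a nonzero solution with this degree bound that involves only $1,\partial_i,\dots,\partial_i^d$.

Each of these operators $L$ annihilates $f$ on the cells. The cutoff argument used for (8) shows that $\Delta^dL\in\mathcal D$ annihilates $f$ as a distribution.

Finally, let $r$ be the rank of $\mathcal W$, and choose $\alpha_1,\dots,\alpha_r$ giving a nonzero generalized Wronskian, with $|\alpha_j|\le j-1\le d-1$. On $\mathcal W$, each $\partial_i\partial^{\alpha_j}$ is a unique linear combination of $\partial^{\alpha_1},\dots,\partial^{\alpha_r}$. The coefficients are algebraic and single-valued, hence rational. These relations have order at most $d$, so they are rational combinations of the operators just constructed. They form a Pfaffian system of rank $r$. Thus the common solutions near a generic point form a space of dimension at most $r$, which contains $\mathcal W$ and so equals it. ∎

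Theorem 3.2 detects whether $Lf$ vanishes on the cells. To locate the discontinuities of $f$, we must also detect the part of $Lf$ supported on their boundaries. Put
$$N=1000\,(6n+5)\,d^{21}.$$
We have not tried to make this number small.

**Proposition 4.2** *Let $L\in\mathcal D$, and suppose that the moments of $Lf$ vanish up to order $N$. Then $Lf=0$ on every cell. If moreover $L\in\mathcal D_i$, then $Lf=0$ as a distribution.*

**Proof:** The first assertion follows from Theorem 3.2, since here $\delta\le7d^5$. For the second, let $i=n$ and write $x=(x',t)$. For $0\le j<2d^3$, put
$$\mu_j(x')=\int f(x',t)\,L^*(t^j)\,dt .$$
This function is integrable with bounded support, and its moments are moments of $Lf$. We claim that $\mu_j=0$. This is clear for $n=1$, so let $n\ge2$.

By Lagrange's identity, there is an operator $Z_j$ in $\partial_t$, of order less than $d$ and with coefficients of degree at most $5d^4$, such that
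$$\partial_t(Z_jg)=g\,L^*(t^j)-t^jLg$$
for all smooth $g$. For almost every $x'$, the function $f(x',\cdot)$ is integrable and $\Delta(x',\cdot)\neq0$. Since $Lf=0$ on the cells, $Z_jf$ then has finite one-sided limits at the real zeros of $\Delta(x',\cdot)$, and $\mu_j(x')$ is a signed sum of these limits. We show that the limits are algebraic functions of bounded degree.

By (6), we have $Z_jy_i=S(x,y_i)/P_y(x,y_i)^{2d}$ with $\deg S\le7d^4$. Let $Q(x,v)$ be $\operatorname{Res}_y(P,\,P_y^{2d}v-S)$ divided by its content in $\mathbf R[x]$. Then $Q\neq0$, $\deg Q\le7d^5$, and $Q(x,Z_jf)=0$ on the cells.

Write the square-free part of $\Delta$ as $\Delta_0(x')\Delta_1(x',t)$, where every irreducible factor of $\Delta_1$ involves $t$. There is such a factor, because $f\neq0$ has bounded support. The polynomials $\Delta_1$ and $Q$ have no common factor. Hence
$$R(x',v)=\operatorname{Res}_t(\Delta_1,Q)$$
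is nonzero, and $\deg R\le7d^7$. Let $P^\flat(x',v)$ be the square-free part of
$$v\,R\,\Delta_0\operatorname{Res}_t(\Delta_1,\partial_t\Delta_1).$$
Its degree is at most $10d^7$.

Over a cell of $P^\flat$, the real zeros of $\Delta(x',\cdot)$ form disjoint continuous graphs, and $Z_jf$ is continuous on the bands between them. Consider the cluster set of $Z_jf$ in $[-\infty,\infty]$ at a point of one of these graphs, taken from one side. It is connected. It is also finite, because its finite elements are roots of $R(x',\cdot)\neq0$. So it is a single point, and the one-sided limit is a continuous function of $x'$ with values in $[-\infty,\infty]$.

This limit is finite almost everywhere, and the roots of $R$ are locally bounded on the cell. It is therefore a continuous root of $P^\flat$. We conclude that $\mu_j\in\mathcal A(P^\flat)$. Since $N-j\ge(6n+4)(10d^7)^3$, Corollary 3.3 in $n-1$ variables gives $\mu_j=0$.

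For almost every $x'$, the distribution $Lf(x',\cdot)$ has order at most $d$ and is supported in at most $d^2$ points. We have shown that it annihilates all polynomials of degree less than $2d^3$, and $2d^3\ge(d+1)d^2$. It vanishes by Hermite interpolation. Fubini's theorem now gives $Lf=0$. ∎

### 4.2 Recovering the function

The following procedure operates on exact real data. We make no claim about its numerical stability.

**Algorithm 4.3** (Reconstructing a semialgebraic function from its moments)

INPUT: an integer $d$, and the moments of a nonzero semialgebraic function $f$ of degree at most $d$, up to order
$$\max\{\,N+3d^4,\ (6n+10)(4nd^4)^3\,\}.$$

OUTPUT: the function $f$.

1. Solve the linear equations $\int f\,L^*(x^\gamma)\,dx=0$, $|\gamma|\le N$, for $L\in\mathcal D$. Let $\mathcal S$ be the space of solutions.
2. For each $i$, choose a nonzero $L_i\in\mathcal S\cap\mathcal D_i$. Let $w$ be the product of their leading coefficients.
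3. Form the finite-dimensional space $\mathcal F$ of integrable functions with bounded support that are analytic solutions of $\mathcal S$ on $\mathbf R^n\setminus\{w=0\}$. Compute the moments of a basis of $\mathcal F$.
4. Solve the linear equations for the element of $\mathcal F$ with the given moments, and return it.

**Proof:** The operators $L_i$ exist by Proposition 4.1, and they annihilate the distribution $f$ by Proposition 4.2. Over $\{w\ne0\}$, the characteristic variety of $L_1,\dots,L_n$ lies in the zero section, so they define an integrable connection there. Its distribution solutions are analytic and form a finite-dimensional space on each of the finitely many components. Thus $\mathcal F$ is finite-dimensional, and $f$ is analytic outside $\{w=0\}$.

By Proposition 4.2, every element of $\mathcal S$ annihilates $f$ on the cells. The cells are dense, so $f\in\mathcal F$.

By Proposition 4.1 and analytic continuation, $\mathcal F\subset\mathcal A(\widetilde P)$, where $\widetilde P$ is the square-free part of $wP$. We have $\deg\widetilde P\le3nd^4+d\le4nd^4$. By Corollary 3.3, the given moments determine an element of $\mathcal F$ uniquely. ∎

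**Example 4.4** Let $f=\sqrt{1-|x|^2}$ on the unit ball, extended by zero. It has degree at most $3$, with $P=y(y^2+|x|^2-1)$. The space $\mathcal S$ contains the operators
$$L_i=(1-|x|^2)\partial_i+x_i .$$
With this choice in step 2, the only bounded component of $\mathbf R^n\setminus\{w=0\}$ is the ball. The space $\mathcal F$ is then one-dimensional, and step 4 needs only the moment of order zero.
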